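\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Hamilton-Jacobi limit\\ for kinetic reaction-transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of Bouin and Caillerie. It identifies the hyperbolic limit of a velocity-jump model with monostable growth, for bounded velocities in any dimension, as the solution of a constrained Hamilton-Jacobi equation. We read the Hamiltonian off a Laplace transform, so that its regular and singular regimes are treated at once. Two explicit barriers then give the convergence to a truncated Hopf-Lax formula, and also the uniqueness for the limit equation. No spectral problem, half-relaxed limit or comparison theorem for viscosity solutions is needed.
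\end{abstract}
\noindent{\bf AMS Class. No:} {35Q92, 45K05, 35F21}

\section{Introduction}

\subsection*{The model.}

This paper deals with the large scale behaviour of the equation
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x f=M(v)\rho-f+r\rho\,(M(v)-f),\qquad (t,x,v)\in\R_+\times\R^n\times V,
\end{equation}
where $\rho=\int_V f\,dv$ and $r>0$. Particles travel in straight lines, draw a new velocity from the probability density $M$ at rate one, and multiply with a logistic saturation. The hypotheses of Bouin and Caillerie \cite{BCa} are the following.
\begin{itemize}
\item[{\bf(H0)}] $V$ is a compact subset of $\R^n$.
\item[{\bf(H1)}] The probability density $M\in L^1(V)$ has mean zero.
\end{itemize}
As in \cite{Cai}, the set $V$ of possible velocities is the support of the measure $M\,dv$. Thus every nonempty relatively open subset of $V$ has positive mass. We denote by $K$ the convex hull of $V$, and put $\mu(p)=\max_{v\in V}v\cdot p$.

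\subsection*{Earlier works and related topics}

The description of Fisher-KPP fronts by Hamilton-Jacobi equations goes back to Freidlin \cite{Fre} and to Evans and Souganidis \cite{ES}. Travelling waves for \eqref{eq:main} were built in \cite{CHS,BCN}. The kinetic Hamilton-Jacobi limit was obtained by Bouin and Calvez \cite{BC} without growth and by Bouin \cite{Bou} with growth, in situations where a spectral problem in the velocity variable has an integrable eigenvector. This eigenvector may be a singular measure, for instance when $M$ is uniform on a ball and $n\geq2$. Caillerie \cite{Cai} treated that case for $r=0$, and Bouin and Caillerie \cite{BCa} gave a simpler argument which covers $r>0$. Related limits have been studied with a force field \cite{Cai2}, with Gaussian velocities \cite{BCGN} and for nonlocal kinetic models \cite{LP}. The simplest earlier proof of Theorem~\ref{thm:HJ} that we know of is the one in \cite{BCa}.

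\subsection*{The Hamilton-Jacobi limit}

We define $u^\eps$ and the phase $\varphi^\eps$ by
\[
f\Big(\frac t\eps,\frac x\eps,v\Big)=M(v)\,u^\eps(t,x,v),\qquad u^\eps=e^{-\varphi^\eps/\eps}.
\]
With $D=\partial_t+v\cdot\nabla_x$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:u}
\eps Du^\eps+u^\eps=\rho^\eps\,(1+r-ru^\eps),\qquad \rho^\eps=\int_V M u^\eps\,dv .
\end{equation}
If $\varphi^\eps(0,\cdot)$ is continuous and nonnegative, \eqref{eq:u} has a unique continuous solution with $0<u^\eps\leq1$, and this solution is $C^1$ along the characteristics. This is the usual Picard iteration: for a given continuous $\rho^\eps$ with values in $[0,1]$, \eqref{eq:u} is a linear differential equation on each characteristic, which preserves $(0,1]$.

Let us explain formally where the Hamiltonian comes from. Where $u^\eps$ is small, integration along the characteristics gives a closed relation for the macroscopic density,
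\[
\rho^\eps(t,x)\approx(1+r)\int_V\int_0^\infty e^{-s}\rho^\eps(t-\eps s,x-\eps sv)\,M(v)\,ds\,dv .
\]
The operator on the right multiplies the plane wave $e^{(ht-p\cdot x)/\eps}$ by
\begin{equation}\label{eq:Lambda}
\Lambda(h,p):=(1+r)\int_V\int_0^\infty e^{-s(1+h-v\cdot p)}M(v)\,ds\,dv\ \in(0,+\infty].
\end{equation}
The equation $\Lambda(h,p)=1$ may have no root $h$, because $\Lambda$ can jump from $+\infty$ to a value below~$1$. This accounts for the two cases in the following definition, taken from \cite{BCa,Cai}.

\begin{definition}\label{def:H}
Let $\mathrm{Sing}(M)$ be the set of $p\in\R^n$ such that $\int_V\frac{M(v)}{\mu(p)-v\cdot p}\,dv\leq1$. On this set, $\mathcal H(p)=\mu(p)-1$. Elsewhere, $\mathcal H(p)$ is the only number larger than $\mu(p)-1$ for which
\[
\int_V\frac{M(v)}{1+\mathcal H(p)-v\cdot p}\,dv=1 .
\]
We also set
\[
H(p)=(1+r)\,\mathcal H\Big(\frac p{1+r}\Big)+r,\qquad L(w)=\sup_{p\in\R^n}\big(p\cdot w-H(p)\big).
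\]
\end{definition}

We can now state \cite[Theorem 1.3]{BCa}, together with the formula for the limit.

\begin{thm}\label{thm:HJ}
Assume (H0) and (H1). Let $\varphi^\eps(0,\cdot)=\varphi_0$, where $\varphi_0\geq0$ is continuous on $\R^n\times V$, and put $g(x)=\min_{v\in V}\varphi_0(x,v)$. As $\eps\to0$, the phase $\varphi^\eps$ tends, uniformly on compact subsets of $\R_+^*\times\R^n\times V$, to the function of $(t,x)$ alone
\begin{equation}\label{eq:HL}
\varphi^0=\max(J,0),\qquad J(t,x)=\min_{w\in K}\big(g(x-tw)+tL(w)\big).
\end{equation}
This function is the unique viscosity solution of
\begin{equation}\label{eq:HJ}
\begin{cases}
\min\big\{\partial_t\varphi^0+H(\nabla_x\varphi^0),\,\varphi^0\big\}=0 &\text{in }\R_+^*\times\R^n,\\
\varphi^0(0,\cdot)=g&\text{in }\R^n.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
The meaning of $V$ and the regularity of $\varphi_0$ are implicit in \cite{BCa}. The proof given there relies on a bound from \cite{Bou} stated for bounded $C^1$ phases, whereas we ask for neither a bound nor a derivative. The two conventions cannot simply be dropped. Indeed, let $\varphi_0=\varphi_0(v)$ equal $1$ almost everywhere for $M\,dv$, and vanish at one point of $V$. Then $g=0$ and $\varphi^0=0$, but $\rho^\eps$ solves the logistic equation and $\varphi^\eps\to\max(1-rt,0)$ wherever $\varphi_0=1$. Such a $\varphi_0$ can even be continuous if $V$ is larger than the support of $M\,dv$.
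\end{rem}

Let us compare the two proofs. The one in \cite{BCa} uses half-relaxed limits \cite{BP}. It first shows that the upper limit does not depend on $v$. It then obtains the two viscosity inequalities with perturbed test functions \cite{Ev89}, separating regular from singular gradients in each, and truncating an unbounded corrector. These arguments are repeated at $t=0$, and the conclusion comes from a comparison theorem for discontinuous viscosity solutions.

Our proof rests on the equivalence $\Lambda(h,p)\leq1\Leftrightarrow h\geq H(p)$, which holds for every $p$. To bound $\varphi^\eps$ from below, we use plane waves with $h>H(p)$, whose velocity profiles are always bounded. To bound it from above, we compare $\rho^\eps$, rather than $u^\eps$, with one explicit function. At a contact point, the Duhamel formula produces the inequality $\Lambda\leq1$ directly, with no corrector. Both bounds are uniform in $v$. Moreover $-\eps\ln\rho^\eps$ has no initial layer, so no relaxed initial condition appears. Apart from calculus, we only use the Legendre duality $H(p)=\sup_w(p\cdot w-L(w))$ for finite convex functions.

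Several ingredients are borrowed. Laplace transforms of space-time kernels govern spreading in the works of Diekmann \cite{Die} and Thieme \cite{Thi}. The closest use of a renewal equation for a Hamilton-Jacobi limit is by Calvez, Gabriel and Mateos Gonz\'alez \cite{CGM}, who treat a linear age-structured model with a smooth Hamiltonian through Lipschitz estimates. Defining a growth rate by an inequality is customary for renewal processes \cite{Zam} and for generalized principal eigenvalues \cite{Cov}. Exponential supersolutions of \eqref{eq:main} appear in \cite{BCN,BCa}, and we combine them by the covering argument of Cram\'er's upper bound \cite{DZ}. Finally, formulas like \eqref{eq:HL} are classical \cite{Fre,ES}, and are used in \cite[Section 2.4]{BCa} once the convergence is known.

The paper is arranged as follows. Sections \ref{sec:H} and \ref{sec:barriers} introduce the properties of $H$ and the barriers. Section \ref{sec:conv} proves the convergence, and Section \ref{sec:visc} the statement about \eqref{eq:HJ}. We do not revisit the applications to travelling waves and spreading given in \cite{BCa}.

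\section{The Hamilton-Jacobi limit}

\subsection{The Hamiltonian}\label{sec:H}

\begin{lem}\label{lem:H}
One has $\Lambda(h,p)\leq1$ if and only if $h\geq H(p)$, and $\Lambda(h,p)<1$ if $h>H(p)$. Moreover, $H$ is convex, $H(0)=r$ and $\mu-1\leq H\leq\mu+r$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:H}]
If $h<\mu(p)-1$, then $1+h-v\cdot p<0$ on a set of positive mass, so $\Lambda(h,p)=+\infty$. Otherwise, put $h'=\frac{h-r}{1+r}$ and $p'=\frac p{1+r}$. Then $h'\geq\mu(p')-1$ and
\begin{equation}\label{eq:Lambda2}
\Lambda(h,p)=\int_V\frac{(1+r)M(v)}{1+h-v\cdot p}\,dv=\int_V\frac{M(v)}{1+h'-v\cdot p'}\,dv .
\end{equation}
The last integral is strictly decreasing in $h'$. By Definition \ref{def:H}, $\mathcal H(p')$ is the least $h'\geq\mu(p')-1$ for which it is at most $1$. This proves the first sentence and $H\geq\mu-1$. The epigraph of $H$ is therefore $\{\Lambda\leq1\}$, which is convex since $\Lambda$ is convex by \eqref{eq:Lambda}. Finally, \eqref{eq:Lambda2} gives $\Lambda(r,0)=1$ and $\Lambda(\mu(p)+r,p)\leq1$.
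\end{proof}

Since $\mu$ is the support function of $K$, it follows that $-r\leq L\leq1$ on $K$ and $L=+\infty$ outside $K$. Also, $L$ is convex and lower semi-continuous, and $g$ is continuous. Hence the minimum in \eqref{eq:HL} is attained, $J$ is continuous on $\R_+\times\R^n$, and $\varphi^0(0,\cdot)=g$.

\subsection{Two barriers}\label{sec:barriers}

We write $z=(t,x)$, and fix an arbitrary point $z^0=(t^0,x^0)$ with $t^0>0$. The lower barrier is a minimum of affine functions.

\begin{lem}\label{lem:low}
Let $m<J(z^0)$. There are finitely many functions
\begin{equation}\label{eq:planes}
\ell_j(t,x)=m+p_j\cdot(x-x^0)-h_j(t-t^0),\qquad h_j>H(p_j),\qquad 1\leq j\leq N,
\end{equation}
whose minimum $\ell$ satisfies $\ell(0,\cdot)<g$ and tends to $-\infty$ as $|x|\to\infty$, locally uniformly in $t$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:low}]
Start with $2n$ functions of this form whose slopes $p_j$ are the coordinate vectors and their opposites. They ensure the behaviour at infinity, and $\ell(0,\cdot)<0\leq g$ outside a closed ball $B$. Let $y=x^0-t^0w$ be a point of $B$. We have $m<g(y)+t^0L(w)$, whether or not $w\in K$. By the definition of $L$, there are $p$ and $h>H(p)$ with $m-t^0(p\cdot w-h)<g(y)$. This says that the corresponding function \eqref{eq:planes}, taken at $t=0$, is below $g$ at $y$, and hence near $y$. Finitely many such neighbourhoods cover $B$.
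\end{proof}

The upper barrier is a paraboloid which moves along an optimal line. Let $w$ be a minimizer in \eqref{eq:HL} at $z^0$, and $y=x^0-t^0w$. For $T>t^0$, consider the following tube, and the union of its bottom and its side:
\[
Q=\{0\leq t\leq T,\ |x-y-tw|\leq1\},\qquad \Gamma=\{(t,x)\in Q:\ t=0\text{ or }|x-y-tw|=1\}.
\]

\begin{lem}\label{lem:up}
Let $m>\varphi^0(z^0)$, and let $G$ be continuous on $\R_+\times\R^n$ with $G(0,\cdot)=g$. There are $T>t^0$ and a smooth function $\psi$ such that $\psi(z^0)=m$ and
\[
\psi>G\ \text{ on }\Gamma,\qquad \psi>0\ \text{ on }Q,\qquad \partial_t\psi+H(\nabla_x\psi)>0\ \text{ on }Q.
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:up}]
Write $m=a+ct^0$ with $a>g(y)$ and $c>L(w)$, and set
\[
\psi(t,x)=a+ct+A\,|x-y-tw|^2,\qquad A>0 .
\]
Since $a>0$ and $m>0$, we have $a+ct>0$ on $[0,T]$ for some $T>t^0$. On the compact set $\Gamma$, the quadratic term vanishes only at $(0,y)$, where $\psi=a>G$. Thus $\psi>G$ on $\Gamma$ for $A$ large. Finally,
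\[
\partial_t\psi+H(\nabla_x\psi)=c-w\cdot\nabla_x\psi+H(\nabla_x\psi)\geq c-L(w)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:HJ}: convergence}\label{sec:conv}

\begin{prop}\label{prop:conv}
In the limit $\eps\to0$, $z\to z^0$, we have
\[
\text{(i)}\quad \liminf\ \min_{v\in V}\varphi^\eps(z,v)\geq\varphi^0(z^0),\qquad\qquad
\text{(ii)}\quad \limsup\ \max_{v\in V}\varphi^\eps(z,v)\leq\varphi^0(z^0).
\]
\end{prop}

Since $z^0$ is arbitrary and $\varphi^0$ is continuous, this is the locally uniform convergence stated in Theorem \ref{thm:HJ}.

\begin{proof}[\bf Proof of Proposition \ref{prop:conv} (i)]
Let $m<J(z^0)$ and $T>t^0$. With the functions of Lemma \ref{lem:low}, define
\[
\bar u(t,x,v)=\sum_{j=1}^N\frac{e^{-\ell_j(t,x)/\eps}}{1+h_j-v\cdot p_j}.
\]
As $h_j>\mu(p_j)-1$, the denominators lie in $[C^{-1},C]$ for some constant $C$. By Lemma \ref{lem:H} and \eqref{eq:Lambda2},
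\[
\eps D\bar u+\bar u=\sum_je^{-\ell_j/\eps}>\sum_j\Lambda(h_j,p_j)\,e^{-\ell_j/\eps}=(1+r)\int_VM\bar u\,dv .
\]
Since $\bar u\to+\infty$ as $|x|\to\infty$, the ratio $u^\eps/\bar u$ attains its maximum $\kappa>0$ on $[0,T]\times\R^n\times V$. On this set, $W=\kappa\bar u-u^\eps$ is nonnegative and, by \eqref{eq:u},
\[
\eps DW+W>(1+r)\int_VMW\,dv\geq0 .
\]
At a maximum point of the ratio with $t>0$, we would have $W=0$ and $DW\leq0$, which is impossible. So the maximum is attained at $t=0$, where $u^\eps\leq e^{-g/\eps}\leq e^{-\ell/\eps}\leq C\bar u$. Hence $\kappa\leq C$, and
\[
\varphi^\eps\geq\ell-\eps\ln(C^2N)\qquad\text{on }[0,T]\times\R^n\times V .
\]
The lower limit in (i) is thus at least $\ell(z^0)=m$. We let $m\uparrow J(z^0)$ and recall that $\varphi^\eps\geq0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:conv} (ii)]
Put $z_{s,v}=(t-\eps s,x-\eps sv)$. For $0\leq S\leq t/\eps$, the Duhamel formula for \eqref{eq:u} expresses $u^\eps(z,v)$ as the sum of the two right-hand sides below. Both are nonnegative, so
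\begin{align}
u^\eps(z,v)&\geq e^{-S}u^\eps(z_{S,v},v),\label{eq:free}\\
u^\eps(z,v)&\geq\int_0^Se^{-s}\rho^\eps(z_{s,v})\big(1+r-ru^\eps(z_{s,v},v)\big)\,ds .\label{eq:gain}
\end{align}

\medskip
\noindent{\bf \# Step 1: a rough bound on $\rho^\eps$.} Let $G(t,x)=t+\min_{v\in V}\varphi_0(x-tv,v)$. This function is continuous and $G(0,\cdot)=g$. Taking $S=t/\eps$ in \eqref{eq:free} gives
\[
\rho^\eps(t,x)\geq\int_Ve^{-(t+\varphi_0(x-tv,v))/\eps}M(v)\,dv .
\]
Let $\bar z\in\R_+\times\R^n$ and $\delta>0$. We have $t+\varphi_0(x-tv,v)\leq G(\bar z)+\delta$ for $z$ near $\bar z$ and for $v$ in a neighbourhood of a velocity which realizes $G(\bar z)$. This neighbourhood has positive mass. Therefore
\begin{equation}\label{eq:rough}
\limsup_{\eps\to0,\ z\to\bar z}\big(-\eps\ln\rho^\eps(z)\big)\leq G(\bar z).
\end{equation}

\medskip
\noindent{\bf \# Step 2: the sharp bound on $\rho^\eps$.} Let $m>\varphi^0(z^0)$, and apply Lemma \ref{lem:up} with this $G$. We claim that
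\begin{equation}\label{eq:claim}
\rho^\eps\geq e^{-\psi/\eps}\quad\text{on }Q,\qquad\text{for all small }\eps .
\end{equation}
Suppose that this fails along a sequence $\eps\to0$. Let $z^\eps$ minimize $\rho^\eps e^{\psi/\eps}$ on $Q$, so that $\rho^\eps(z^\eps)<e^{-\psi(z^\eps)/\eps}$. As $\psi>0$ on $Q$, we get $\rho^\eps(z^\eps)\to0$. Up to a subsequence $z^\eps\to\bar z\in Q$, and \eqref{eq:rough} gives $\psi(\bar z)\leq G(\bar z)$. Thus $\bar z\notin\Gamma$.

Set $h=-\partial_t\psi(\bar z)$ and $p=\nabla_x\psi(\bar z)$, and fix $S>0$. Since $\bar z\notin\Gamma$, for small $\eps$ the points $z^\eps_{s,v}$ belong to $Q$ for all $(s,v)\in[0,S]\times V$. The minimality of $z^\eps$ yields, uniformly in these $(s,v)$,
\[
\frac{\rho^\eps(z^\eps_{s,v})}{\rho^\eps(z^\eps)}\geq\exp\Big(\frac{\psi(z^\eps)-\psi(z^\eps_{s,v})}\eps\Big)=e^{-s(h-v\cdot p)+o(1)} .
\]
We insert this in \eqref{eq:gain}, and then use $u^\eps(z^\eps_{s,v},v)\leq e^Su^\eps(z^\eps,v)$, which follows from \eqref{eq:free}. Integrating against $M$ and dividing by $\rho^\eps(z^\eps)$, we obtain
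\[
1\geq\int_V\int_0^Se^{-s(1+h-v\cdot p)+o(1)}\big(1+r-re^Su^\eps(z^\eps,v)\big)M(v)\,ds\,dv .
\]
The term containing $u^\eps$ is $O(\rho^\eps(z^\eps))$, so it tends to $0$. Letting $\eps\to0$ and then $S\to\infty$, we find $\Lambda(h,p)\leq1$. By Lemma \ref{lem:H}, this means that $\partial_t\psi+H(\nabla_x\psi)\leq0$ at $\bar z$. This contradicts Lemma \ref{lem:up} and proves \eqref{eq:claim}.

\medskip
\noindent{\bf \# Step 3: back to $u^\eps$.} The point $z^0$ is interior to $Q$, and $\psi$ is Lipschitz on $Q$. For $z$ near $z^0$, $\eps$ small and every $v\in V$, inequalities \eqref{eq:gain} and \eqref{eq:claim} give
\[
u^\eps(z,v)\geq\int_0^1e^{-s}e^{-\psi(z_{s,v})/\eps}\,ds\geq e^{-C-\psi(z)/\eps},
\]
with $C$ independent of $\eps$, $z$ and $v$. So $\varphi^\eps\leq\psi+C\eps$ there, and the upper limit in (ii) is at most $\psi(z^0)=m$. We let $m\downarrow\varphi^0(z^0)$.
\end{proof}

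\subsection{Proof of Theorem \ref{thm:HJ}: the limit equation}\label{sec:visc}

What remains is a classical type of statement about \eqref{eq:HJ}, in which the kinetic equation plays no part. We prove it for completeness. Recall that a continuous function $U$ on $\R_+\times\R^n$ is a viscosity solution of \eqref{eq:HJ} if $U\geq0$, $U(0,\cdot)=g$, and the following holds in $\{t>0\}$ for every $C^1$ test function $\chi$:
\begin{itemize}
\item[(a)] $\partial_t\chi+H(\nabla_x\chi)\leq0$ at each local maximum of $U-\chi$ where $U>0$;
\item[(b)] $\partial_t\chi+H(\nabla_x\chi)\geq0$ at each local minimum of $U-\chi$.
\end{itemize}

\begin{prop}\label{prop:visc}
The function $\varphi^0$ is the unique viscosity solution of \eqref{eq:HJ}.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:visc}]
The first step is the usual verification of the Hopf-Lax formula, as in \cite[Chapter 10]{Evbook}. The second one uses our barriers again.

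\medskip
\noindent{\bf \# Step 1: $\varphi^0$ is a solution.} Let $0<s<t$ and $w\in K$. Let $w'$ be optimal for $J(t-s,x-sw)$. Testing $J(t,x)$ with $\frac stw+(1-\frac st)w'$ and using the convexity of $L$, we get
\[
J(t,x)-J(t-s,x-sw)\leq sL(w).
\]
Near a point as in (a) we have $\varphi^0=J$, so letting $s\to0$ gives $\partial_t\chi+w\cdot\nabla_x\chi-L(w)\leq0$. Taking the supremum over $w\in K$ proves (a), since $H$ is convex.

Now let $(t,x)$ be as in (b). If $J(t,x)<0$, then $\varphi^0$ vanishes nearby, the derivatives of $\chi$ vanish at $(t,x)$, and (b) reads $H(0)=r\geq0$. Otherwise, let $w$ be optimal for $J(t,x)$. For $0\leq s\leq t$,
\[
J(t-s,x-sw)\leq g(x-tw)+(t-s)L(w)=\varphi^0(t,x)-sL(w).
\]
The right-hand side is affine in $s$ and nonnegative at $s=0$ and $s=t$. So it also bounds $\varphi^0(t-s,x-sw)$. Letting $s\to0$ gives $\partial_t\chi+w\cdot\nabla_x\chi-L(w)\geq0$, which implies (b).

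\medskip
\noindent{\bf \# Step 2: uniqueness.} Let $U$ be a solution and $\delta>0$. For $m>\varphi^0(z^0)$, apply Lemma \ref{lem:up} with $G=U$. The function $U-\psi-\frac\delta{T-t}$ attains its maximum on $Q\cap\{t<T\}$. A positive maximum would be attained off $\Gamma$, at a point where $U>\psi>0$, and this contradicts (a). Hence $U(z^0)\leq m+\frac\delta{T-t^0}$. Letting $\delta\to0$ and then $m\downarrow\varphi^0(z^0)$, we get $U(z^0)\leq\varphi^0(z^0)$.

For $m<J(z^0)$ and $T>t^0$, apply Lemma \ref{lem:low} and set $\chi=-\delta\ln\sum_je^{-\ell_j/\delta}\leq\ell$. At each point, $(-\partial_t\chi,\nabla_x\chi)$ is a convex combination of the $(h_j,p_j)$, so $\partial_t\chi+H(\nabla_x\chi)<0$. Since $U\geq0$ and $\ell\to-\infty$ as $|x|\to\infty$, the function $U-\chi+\frac\delta{T-t}$ attains its minimum on $[0,T)\times\R^n$. By (b), it does so at $t=0$, where it is positive. Hence $U(z^0)\geq m-\delta\ln N-\frac\delta{T-t^0}$. Letting $\delta\to0$ and then $m\uparrow J(z^0)$, and using $U\geq0$, we get $U(z^0)\geq\varphi^0(z^0)$.
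\end{proof}

Propositions \ref{prop:conv} and \ref{prop:visc} together prove Theorem \ref{thm:HJ}.

\begin{rem}
We have not used that $M$ has mean zero, and the proof is unchanged for $r=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} G. Barles and B. Perthame. Exit time problems in optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.} 26 (1988), 1133--1148.

\bibitem{Bou} E. Bouin. A Hamilton-Jacobi approach for front propagation in kinetic equations. \emph{Kinet. Relat. Models} 8 (2015), 255--280.

\bibitem{BCa} E. Bouin and N. Caillerie. Spreading in kinetic reaction-transport equations in higher velocity dimensions. arXiv:1705.02191.

\bibitem{BC} E. Bouin and V. Calvez. A kinetic eikonal equation. \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 243--248.

\bibitem{BCGN} E. Bouin, V. Calvez, E. Grenier and G. Nadin. Large scale asymptotics of velocity-jump processes and non-local Hamilton-Jacobi equations. arXiv:1607.03676.

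\bibitem{BCN} E. Bouin, V. Calvez and G. Nadin. Propagation in a kinetic reaction-transport equation: travelling waves and accelerating fronts. \emph{Arch. Ration. Mech. Anal.} 217 (2015), 571--617.

\bibitem{Cai} N. Caillerie. Large deviations of a velocity jump process with a Hamilton-Jacobi approach. arXiv:1602.07216.

\bibitem{Cai2} N. Caillerie. Large deviations of a forced velocity jump process with a Hamilton-Jacobi approach. arXiv:1710.10620.

\bibitem{CGM} V. Calvez, P. Gabriel and \'A. Mateos Gonz\'alez. Limiting Hamilton-Jacobi equation for the large scale asymptotics of a subdiffusion jump-renewal equation. arXiv:1609.06933.

\bibitem{Cov} J. Coville. On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators. \emph{J. Differential Equations} 249 (2010), 2921--2953.

\bibitem{CHS} C. M. Cuesta, S. Hittmeir and C. Schmeiser. Traveling waves of a kinetic transport model for the KPP-Fisher equation. \emph{SIAM J. Math. Anal.} 44 (2012), 4128--4146.

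\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{Die} O. Diekmann. Run for your life. A note on the asymptotic speed of propagation of an epidemic. \emph{J. Differential Equations} 33 (1979), 58--73.

\bibitem{Ev89} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{Evbook} L. C. Evans. \emph{Partial Differential Equations}. Second edition, American Mathematical Society, 2010.

\bibitem{ES} L. C. Evans and P. E. Souganidis. A PDE approach to geometric optics for certain semilinear parabolic equations. \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

\bibitem{Fre} M. Freidlin. \emph{Functional Integration and Partial Differential Equations}. Princeton University Press, 1985.

\bibitem{LP} N. Loy and B. Perthame. A Hamilton-Jacobi approach to nonlocal kinetic equations. arXiv:2401.17176.

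\bibitem{Thi} H. R. Thieme. Asymptotic estimates of the solutions of nonlinear integral equations and asymptotic speeds for the spread of populations. \emph{J. Reine Angew. Math.} 306 (1979), 94--121.

\bibitem{Zam} M. Zamparo. Large deviations in discrete-time renewal theory. arXiv:1903.03527.

\end{thebibliography}

\end{document}
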